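\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\par\nobreak\smallskip\noindent}

\newtheorem{lemma}{Lemma}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThA1}{Theorem A.1}
\newtheorem*{ThA2}{Theorem A.2}
\newtheorem*{ThA3}{Theorem A.3}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Crit}{Nonlinearity Criterion}
\newtheorem*{Tits}{Tits' Theorem}
\newtheorem*{CRthm}{Caprace--R\'emy's Theorem}
\newtheorem*{ExA}{Example A}
\newtheorem*{ExB}{Example B}

\title{Linear and Nonlinear Unipotent Subgroups\\ of Kac--Moody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be the subgroup generated by the positive root groups in a split
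Kac--Moody group of indefinite type over a field $K$. We determine exactly
when $U$ is linear.

In rank at least three, $U$ has no faithful finite-dimensional representation
over any commutative ring. For $K$ finite, this proves in these ranks the
nonlinearity conjectured by Capdeboscq and R\'emy, both for the pro-$p$ Sylow
subgroups of the complete Kac--Moody groups and for $U$ itself.

In rank two both answers occur, and the characteristic of $K$ plays a role.
Whenever $U$ is linear, it embeds in $\SL(2,K[t])$. We also determine which
Borel subgroups are linear.
\end{abstract}

\noindent{\it Summary}

Introduction

1. Definitions and Conventions

2. Free Products of Root Groups

3. A Nonlinearity Criterion

4. Nonlinearity of $U$ in Rank at Least Three

5. Linear and Nonlinear Groups $U$ of Rank Two

6. Nonlinearity of $B$ over an Infinite Field

7. A Nonlinear Finitely Generated Subgroup of $U$

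\section*{Introduction}

Fix a field $K$ and an indecomposable generalized Cartan matrix $A$. The size
of $A$ is called the {\it rank}. Let $G$ be Tits' minimal Kac--Moody group of
simply connected type attached to $A$ and $K$. Let $T$ be its standard torus,
$U$ the subgroup generated by the positive root groups, and $B=T\ltimes U$.

\sub{0.1 General Introduction}%
We say that a group is {\it linear over $R$} if it is isomorphic to a subgroup
of some $\GL(d,R)$. We call it {\it nonlinear} if this holds for no commutative
ring $R$, and in particular for no field.

If $A$ is of finite or affine type, $U$ lies in a Chevalley group or in a loop
group. From now on, {\it $A$ is of indefinite type}. The group $G$ is then known
to have no faithful representation over a field in most cases
\cite{R}\cite{Ca}\cite{CR}. The proofs use rigidity, or the lack of finite
quotients, and they leave open the following

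\smallskip
\centerline{\it Question: is the group $U$ linear?}
\smallskip

The main case is that of a finite field $K=\F_q$ of characteristic $p$. Then
$U$ is residually finite, and for large $q$ it is a nonuniform lattice of a
building. It lies in a pro-$p$ Sylow subgroup $\widehat U$ of each of the usual
completions of $G$, see \cite[ch.~8]{Ma18}. These groups have no faithful
representation over a field of characteristic $\neq p$ \cite{RR}\cite{CpR}.
Capdeboscq and R\'emy \cite[\S4.2]{CpR} conjectured that, outside the classical
cases, $\widehat U$ is linear over no field. They proposed the same assertion
for $U$ as a stronger conjecture.

The best results in this direction concern continuous representations of
$\widehat U$ over local fields. They are due to Caprace and Stulemeijer
\cite{CS}, and to Marquis \cite{Ma19} under a hypothesis of Gabber--Kac
simplicity. The question for arbitrary fields is recorded in \cite{Ma19} as
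a long-standing open problem.

We answer the question for $U$ in all cases. In rank two, we write
\[
A=\begin{pmatrix}2&-m\\-n&2\end{pmatrix},\qquad m\geq n\geq 1,\quad mn\geq 5.
\]

\begin{ThA}
(A.1) In rank at least three, $U$ is nonlinear.

(A.2) In rank two, $U$ is nonlinear if $n=1$ and $m\neq0$ in $K$.

(A.3) In all other cases of rank two, $U$ embeds in $\SL(2,K[t])$.
\end{ThA}

By inducing representations, one sees that the subgroups of finite index in a
nonlinear group are nonlinear. Hence we obtain the

\begin{Cor}
Let $K$ be finite. In the cases (A.1) and (A.2), every group which contains a
finite index subgroup of $U$ is nonlinear. In particular $\widehat U$ and its
open subgroups are nonlinear as abstract groups, for each completion of $G$.
\end{Cor}

No hypothesis is made on $p$, on $q$ or on the symmetrizability of $A$. The
case (A.1) is exactly the one where the Weyl group is not an affine Coxeter
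group. Assertion (A.3) shows that the stronger conjecture does not extend to
all indefinite matrices of rank two.

\begin{ExA}
For $(m,n)=(5,1)$, the group $U$ is linear if $K$ has characteristic $5$, and
it is nonlinear otherwise.
\end{ExA}

Over an infinite field, the linear examples disappear when the torus is added.

\begin{ThB}
If $K$ is finite and we are in the case (A.3), then $B$ is linear over $K(t)$.
In all other cases $B$ is nonlinear.
\end{ThB}

We finally consider finitely generated subgroups. Let $x_\alpha:K\to U_\alpha$
be the parametrization of the root group of $\alpha$, and let $(\alpha_i)$ be
the simple roots.

\begin{ThC}
Assume that $A$ is simply laced. For every field $K$, the group generated by
the elements $x_{\alpha_i}(1)$ is residually finite and nonlinear.
\end{ThC}

\begin{ExB}
In type $E_{10}$, the ten elements $x_{\alpha_i}(1)$ generate a nonlinear group.
For $K=\mathbb{Q}$, this group lies in the unipotent part of $E_{10}(\Z)$.
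\end{ExB}

\sub{0.2 About the proofs}%
The method comes from Mathieu's paper \cite{M} on the polynomial automorphisms
of the plane. Its key idea is to present the groups under study as free
products, or as semi-direct products with a free product. This is used there
in two ways, and we use both.

First, a free product depends only on its factors as abstract groups, so it can
be compared with Nagao's decomposition of $\SL(2,K[t])$. This gives (A.3).
Secondly, a free product which is linear over a ring is linear over a field.
It is then enough to find an obstruction over fields, provided that it lies
inside a free product.

In \cite[\S8.1]{M}, elements are shown to be linearly independent because their
centralizers in a torus differ. There is no torus in $U$, so we use the root
groups to separate one another. This produces an infinite descending chain of
centralizers, which is a classical obstruction to linearity \cite{Br}. The
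proof of Theorem B adapts the analysis of weights in \cite[\S8.3]{M}.

The chain comes from a tree of half-spaces in the Weyl group. Its starting
point is a configuration of three disjoint half-spaces, which Caprace and
R\'emy \cite{CR} used to study the finite quotients of $G$. The difficulty is
that the root groups of nested half-spaces need not commute. The new ingredient
is a parity argument: they do commute when the two roots are congruent modulo
$2$, and a whole tree can be found in a single congruence class.

In rank two, the commutator relations go back to \cite{Mo}\cite{BP}. For
$n\geq2$ the description of $U$ as a free product of two abelian groups is
known, see e.g.\ \cite{F}, so this part of (A.3) is an easy consequence of
earlier work.

\smallskip
To conclude:

$\bullet$ the linearity of $U$ and of $B$ is decided for every $A$ and every $K$;

$\bullet$ the completions $\widehat U$ are nonlinear in the cases (A.1) and (A.2);

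$\bullet$ the linearity of $\widehat U$ in the case (A.3) is not decided here.

\section{Definitions and Conventions}

Rings are commutative and unital, and $[x,y]=xyx^{-1}y^{-1}$. For an ideal $J$
of $R$, the kernel of $\GL(d,R)\to\GL(d,R/J)$ is denoted by $\GL(d,J)$. Our
general references are \cite{K}, \cite{T87} and \cite{Ma18}.

\sub{1.1 Roots and half-spaces}%
Let $Q$ be the root lattice, $\Delta\subset Q$ the set of roots, and $W$ the
Weyl group with its simple reflections $s_i$. The set of real roots is denoted
by $\Phi$, and the reflection of $\alpha\in\Phi$ by $r_\alpha$. The group $W$
preserves the sign of every imaginary root \cite[Prop.~5.2]{K}.

The {\it half-space} of $\alpha\in\Phi$ is
\[
H(\alpha)=\{w\in W\mid w^{-1}\alpha<0\}.
\]
It determines $\alpha$. We have $H(w\alpha)=wH(\alpha)$ and
$H(-\alpha)=W\setminus H(\alpha)$, and $\alpha$ is positive if and only if
$1\notin H(\alpha)$. In particular $r_\alpha$ exchanges $H(\alpha)$ with its
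complement.

For any Coxeter system $(W,S)$, the half-spaces are the translates of the sets
$H(\alpha_s)=\{w\mid \ell(sw)<\ell(w)\}$, $s\in S$. We use them to index the
roots of $(W,S)$, with the same conventions. (In \cite{AB} and \cite{CR}, a
root is identified with the complement of our half-space.) A pair
$\{\alpha,\beta\}$ is {\it prenilpotent} if $H(\alpha)\cap H(\beta)$ and
$H(-\alpha)\cap H(-\beta)$ are both nonempty.

\sub{1.2 Commutators}%
Let $\{\alpha,\beta\}\subset\Phi$ be a prenilpotent pair of distinct roots.
Then $[x_\alpha(a),x_\beta(b)]$ is a product of elements
$x_{i\alpha+j\beta}(C_{ij}a^ib^j)$ with $i,j\geq1$. The integers $C_{ij}$ are
those which occur for the exponentials of the root vectors in characteristic
zero \cite[\S3]{T87}. We need two special cases, see \cite{Mo} for the second.

\smallskip
(C1) If $\alpha+\beta\notin\Delta$, the root vectors commute, and hence so do
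$U_\alpha$ and $U_\beta$.

(C2) Assume that $\alpha+\beta$ is the only root $i\alpha+j\beta$ with
$i,j\geq1$. Let $c$ be the largest integer such that $\beta-c\alpha\in\Delta$.
Then
\[
[x_\alpha(a),x_\beta(b)]=x_{\alpha+\beta}(\pm(c+1)ab).
\]
In (C2), the formula for root strings gives
$c-1=\langle\beta,\alpha^\vee\rangle$.

\sub{1.3 RGD systems}%
An {\it RGD system} of type $(W,S)$ consists of a group $G$, a subgroup $T$ and
nontrivial subgroups $U_\alpha$ indexed by the roots of $(W,S)$, which satisfy
the axioms below \cite[\S8.6]{AB}. Here $U_+$ is the group generated by the
$U_\alpha$ with $\alpha$ positive.

\smallskip
(R1) If $\{\alpha,\beta\}$ is prenilpotent and $\alpha\neq\beta$, then
$[U_\alpha,U_\beta]$ lies in the group generated by the $U_\gamma$ with
$\gamma$ strictly between $\alpha$ and $\beta$.

(R2) For $s\in S$ and $1\neq u\in U_{\alpha_s}$, some element of
$U_{-\alpha_s}uU_{-\alpha_s}$ conjugates $U_\beta$ onto $U_{s\beta}$ for all
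$\beta$.

(R3) For $s\in S$, the group $U_{-\alpha_s}$ is not contained in $U_+$.

(R4) The group $T$ normalizes each $U_\alpha$, and $G$ is generated by $T$ and
the $U_\alpha$.

\smallskip
The Kac--Moody group $G$ carries such a system, with $U_+=U$. By conjugation,
(R2) holds in $G$ for any real root $\alpha$ and its reflection $r_\alpha$.
Moreover $U\cap U_{-\alpha}=\{1\}$ for every positive real root $\alpha$.

\section{Free Products of Root Groups}

\sub{2.1 The group $U_+$ is an amalgam}%
Consider any RGD system. For $w\in W$, let $U_w$ be generated by the $U_\alpha$
with $\alpha$ positive and $w\in H(\alpha)$. Write $v\leq w$ if some reduced
word for $w$ begins with a reduced word for $v$. Then $U_v\subset U_w$.

\begin{Tits}[\cite{T86}; {\cite[Cor.~8.34 and Thm.~8.85]{AB}}]
(i) The group $U_w$ is the product, with uniqueness of expression, of the
$\ell(w)$ root groups which generate it, taken in the order given by a reduced
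word for $w$.

(ii) The group $U_+$ is the amalgam of the groups $U_w$, that is, their colimit
over the poset $(W,\leq)$.
\end{Tits}

\sub{2.2 Free Coxeter groups}%
Assume now that $W$ is the free product of the groups $\{1,s\}$, $s\in S$. Each
element has a unique reduced word, and $v\leq w$ means that $v$ is a prefix of
$w$. For $w\neq1$ with last letter $s$, set
\[
\gamma_w=ws\,\alpha_s\qquad\text{and}\qquad X_w=U_{\gamma_w}.
\]
Then $H(\gamma_w)=\{u\mid u\geq w\}$, and $w\mapsto\gamma_w$ is a bijection
onto the set of positive roots. The group $U_w$ is generated by the $X_v$ with
$1\neq v\leq w$. For $s\in S$, let $\Gamma_s$ be generated by the $X_w$ with
$w\geq s$.

\begin{lemma}\label{free}
(i) The group $U_+$ is the free product of the groups $\Gamma_s$.

(ii) If neither of $v,w$ is a prefix of the other, a nontrivial element of
$X_v$ never commutes with a nontrivial element of $X_w$.
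\end{lemma}

\begin{proof}
We have $U_1=\{1\}$. The poset $W\setminus\{1\}$ is the disjoint union of the
sets $\{w\mid w\geq s\}$, and elements of different sets are incomparable. So
the amalgam of Tits' Theorem is the free product of the amalgams over these
sets. The image in $U_+$ of the factor indexed by $s$ is $\Gamma_s$, which
proves (i).

For (ii), write $v=uv'$ and $w=uw'$, where $u$ is the longest common prefix.
Then $\gamma_v=u\gamma_{v'}$ and $\gamma_w=u\gamma_{w'}$. By (R2), the pair
$(X_v,X_w)$ is conjugate to $(X_{v'},X_{w'})$. The words $v'$ and $w'$ have
different first letters, so these two groups lie in different free factors.
\end{proof}

\section{A Nonlinearity Criterion}

\sub{3.1 From rings to fields}%
Following \cite[\S3.3]{M}, a group $N$ has the {\it trivial normal centralizers
property} if two nontrivial normal subgroups of $N$ never commute. By
\cite[\S3.4]{M}, this holds for a free product of two nontrivial groups, unless
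both have order two.

The next lemma and its proof are those of \cite[\S3.2--3.3]{M}. We make the
prime ideal explicit, since Section 6 applies it to a group larger than $N$.

\begin{lemma}\label{prime}
Let $N\neq\{1\}$ be a subgroup of $\GL(d,R)$ with the trivial normal
centralizers property. Then $N$ injects into $\GL(d,R/J)$ for some prime
ideal $J$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, there is an ideal $J$ which is maximal among those such that
$N\cap\GL(d,J)=\{1\}$. It is proper, as $N\neq\{1\}$. Let $I_1,I_2$ be ideals
which contain $J$ strictly. The groups $N\cap\GL(d,I_k)$ are nontrivial and
normal in $N$. If we had $I_1I_2\subset J$, they would commute modulo $J$, and
therefore they would commute. Hence $J$ is prime.
\end{proof}

\sub{3.2 Ladders}%
A {\it ladder} of length $h\leq\infty$ in a group is a sequence of $h$ pairs
$(x_k,y_k)$ such that
\[
[x_i,y_k]=1\ \text{ for } i<k,\qquad\text{and}\qquad [x_k,y_k]\neq1 .
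\]

\begin{lemma}\label{ladder}
If $L$ is a field, every ladder in $\GL(d,L)$ has length at most $d^2$.
\end{lemma}

\begin{proof}
Let $C_k$ be the space of $d\times d$ matrices which commute with
$x_1,\dots,x_k$. Since $y_k\in C_{k-1}\setminus C_k$, the dimension of $C_k$
drops at each step.
\end{proof}

\begin{Crit}
A free product of two nontrivial groups which contains an infinite ladder is
nonlinear.
\end{Crit}

\begin{proof}
By Lemma \ref{ladder}, such a group $N$ is linear over no field. In particular
it is not the infinite dihedral group, so it has the trivial normal
centralizers property. If $N$ were linear over a ring $R$, Lemma \ref{prime}
would make it linear over the fraction field of some $R/J$.
\end{proof}

\section{Nonlinearity of $U$ in Rank at Least Three}

\sub{4.1 Roots which are congruent modulo two}%
The following observation holds in any rank.

\begin{lemma}\label{parity}
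Let $\{\alpha,\beta\}\subset\Phi$ be prenilpotent, with $\alpha-\beta\in2Q$.
Then $U_\alpha$ and $U_\beta$ commute.
\end{lemma}

\begin{proof}
We may assume that $\alpha\neq\beta$. Some element of $W$ makes both roots
positive, and another makes both negative. So the $W$-orbit of $\alpha+\beta$
contains elements of both signs, and $\alpha+\beta$ is not an imaginary root.
The subgroup $2Q$ is $W$-stable and contains no simple root, hence no real
root. Since $\alpha+\beta\in2Q$, it is not a root at all, and (C1) applies.
\end{proof}

\sub{4.2 Three disjoint half-spaces in one class}%
Until the end of this section, the rank is at least three. The Coxeter group
$W$ is irreducible and infinite. It is not affine. Indeed, an irreducible
affine Coxeter diagram with at least three vertices has finite labels, and it
is a tree or a simply laced cycle. The matrix $A$ would then be symmetrizable
with a positive semidefinite symmetrization, contrary to our assumption.

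\begin{CRthm}[{\cite[Thm.~14]{CR}}]
Let $W$ be an irreducible, infinite and non-affine Coxeter group of finite
rank. Given two disjoint half-spaces which are not complementary, there is a
half-space disjoint from both.
\end{CRthm}

Every infinite Coxeter group of finite rank has two parallel walls, and so it
has such a pair. Hence $W$ contains three pairwise disjoint half-spaces.

\begin{lemma}\label{trident}
There are positive real roots $\gamma_1,\gamma_2,\gamma_3$, congruent modulo
$2Q$, whose half-spaces are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $H(\delta_1),H(\delta_2),H(\delta_3)$ be pairwise disjoint. At most one of
them contains $1$, so we may assume that $\delta_1$ is positive. For
$\{i,j,k\}=\{1,2,3\}$, the half-spaces $H(r_{\delta_i}\delta_j)$ and
$H(r_{\delta_i}\delta_k)$ are disjoint and lie in $H(\delta_i)$.

Let $\Theta$ be the set of roots $\alpha\in W\{\delta_1,\delta_2,\delta_3\}$
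such that $H(\alpha)\subset H(\delta_1)$. They are all positive. By the
previous remark, each $H(\alpha)$ with $\alpha\in\Theta$ contains the
half-spaces of two elements of $\Theta$ which are disjoint. Applying this twice,
we see that it contains three such half-spaces which are pairwise disjoint.

For $\alpha\in\Theta$, let $C(\alpha)$ be the image in the finite set $Q/2Q$ of
\[
\{\beta\in\Theta\mid H(\beta)\subset H(\alpha)\}.
\]
Choose $\alpha$ such that $C(\alpha)$ has the least cardinality. Choose
$\beta_1,\beta_2,\beta_3\in\Theta$ whose half-spaces are pairwise disjoint and
lie in $H(\alpha)$. We have $C(\beta_i)\subset C(\alpha)$, so equality holds.
Therefore there is $\gamma_i\in\Theta$ with $H(\gamma_i)\subset H(\beta_i)$
and $\gamma_i-\alpha\in2Q$.
\end{proof}

\sub{4.3 An RGD system of free type inside $G$}%
Fix $\gamma_1,\gamma_2,\gamma_3$ as in Lemma \ref{trident}, and set
\[
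r_i=r_{\gamma_i},\qquad W'=\langle r_1,r_2,r_3\rangle,\qquad
\Psi=W'\{\gamma_1,\gamma_2,\gamma_3\}.
\]
Subgroups attached to such subsystems are studied in general in \cite{Ma19}.
In our case a direct verification is short.

\begin{lemma}\label{subsystem}
(i) The group $W'$ is the free product of the groups $\{1,r_i\}$, and the map
$\gamma\mapsto H(\gamma)\cap W'$ identifies $\Psi$ with the set of roots of
$W'$. The simple roots are the $\gamma_i$, and signs are preserved.

(ii) If $\{\alpha,\beta\}\subset\Psi$ is prenilpotent relative to $W'$, then
$U_\alpha$ and $U_\beta$ commute.

(iii) The group $T$ and the $U_\gamma$, $\gamma\in\Psi$, form an RGD system of
type $W'$ in the subgroup of $G$ that they generate.
\end{lemma}

\begin{proof}
{\it Proof of (i).} The complement of $H(\gamma_i)$ contains $1$ and the two
other half-spaces $H(\gamma_j)$, and $r_i$ maps it onto $H(\gamma_i)$. By
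induction on $k\geq1$, a product $r_{i_1}\cdots r_{i_k}$ without two equal
consecutive letters lies in $H(\gamma_{i_1})$. So it is not trivial, and $W'$
is the free product. Moreover $H(\gamma_i)\cap W'$ is the set of words
beginning with $r_i$.

Our map is $W'$-equivariant and sends $\gamma_i$ to the simple half-space of
$r_i$. It is therefore onto the set of half-spaces of $W'$. The Cayley graph of
$W'$ is a tree, whose oriented edges correspond to the half-spaces and form
three free orbits. So the map is also one to one. It preserves signs, since in
both groups positivity means that $1$ is outside the half-space.

\smallskip\noindent
{\it Proof of (ii).} If $\gamma-\gamma_i\in2Q$, then
$\langle\gamma,\gamma_i^\vee\rangle$ is even, so $r_i\gamma-\gamma\in2Q$. Hence
$\Psi$ lies in a single class modulo $2Q$. A pair which is prenilpotent
relative to $W'$ is prenilpotent relative to $W$, and Lemma \ref{parity}
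applies.

\smallskip\noindent
{\it Proof of (iii).} Axiom (R1) follows from (ii), and (R4) is clear. Axiom
(R2) holds for $\gamma_i$ because it holds in $G$ for all real roots. The
positive root groups of $\Psi$ lie in $U$, and $U\cap U_{-\gamma_i}=\{1\}$,
which gives (R3).
\end{proof}

\sub{4.4 Proof of Theorem A.1}%
We prove a stronger statement, which is needed in Section 7.

\begin{ThA1}
Assume that the rank is at least three. Let $\Gamma$ be a subgroup of $U$ such
that $\Gamma\cap U_\alpha\neq\{1\}$ for all but finitely many positive real
roots $\alpha$. Then $\Gamma$ is nonlinear.
\end{ThA1}

\begin{proof}
We apply Subsection 2.2 to the RGD system of Lemma \ref{subsystem}. This gives
root groups $X_w\subset U$, indexed by the elements $w\neq1$ of $W'$. Let $N_i$
be generated by the groups $\Gamma\cap X_w$ with $w\geq r_i$. Each $N_i$ is
nontrivial, and by Lemma \ref{free}(i) the group $\Gamma$ contains
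\[
N=N_1*N_2*N_3 .
\]

Let $v_k$ be the prefix of length $k$ of the infinite word
$r_1r_2r_1r_2\cdots$, and set $w_k=v_{k-1}r_3$. For all $k$ greater than some
$k_0$, we can choose nontrivial elements
\[
x_k\in\Gamma\cap X_{v_k}\qquad\text{and}\qquad y_k\in\Gamma\cap X_{w_k}.
\]
For $k_0<i<k$, the word $v_i$ is a prefix of $w_k$. The two corresponding
positive roots have nested half-spaces in $W'$, so they form a prenilpotent
pair, and $[x_i,y_k]=1$ by Lemma \ref{subsystem}(ii). The words $v_k$ and $w_k$
are distinct and of the same length, so $[x_k,y_k]\neq1$ by Lemma
\ref{free}(ii).

Thus $N$ contains an infinite ladder, and the Nonlinearity Criterion applies.
\end{proof}

\section{Linear and Nonlinear Groups $U$ of Rank Two}

In this section the rank is two, and $m,n$ are as in the introduction. Thus
$s_1\alpha_2=\alpha_2+m\alpha_1$ and $s_2\alpha_1=\alpha_1+n\alpha_2$.

\sub{5.1 The two free factors}%
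Define real roots $\beta_k$, for $k\in\Z$, by
\[
\beta_0=-\alpha_2,\qquad \beta_1=\alpha_1,\qquad \beta_{k+2}=s_1s_2\beta_k ,
\]
and set $\beta'_k=-\beta_{1-k}$. The group $W$ is infinite dihedral, so
Subsection 2.2 applies. For $k\geq1$, the roots $\beta_k$ and $\beta_k'$ are
the roots $\gamma_w$ of the words of length $k$ beginning with $s_1$ and $s_2$
respectively. By Lemma \ref{free},
\[
U=\Gamma*\Gamma',\qquad\text{where }\
\Gamma=\langle U_{\beta_k}\mid k\geq1\rangle\ \text{ and }\
\Gamma'=\langle U_{\beta'_k}\mid k\geq1\rangle .
\]
Any two of the $\beta_k$ with $k\geq1$ form a prenilpotent pair, and likewise
for the $\beta'_k$.

\begin{lemma}\label{sums}
Let $i<j$ be integers and let $a,b\geq1$. Then $a\beta_i+b\beta_j$ is a root
if and only if $n=a=b=1$, $i$ is odd and $j=i+2$. In that case it is equal to
$\beta_{i+1}$, and $\langle\beta_{i+2},\beta_i^\vee\rangle=m-2$.
\end{lemma}

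\begin{proof}
The quadratic form $\kappa(x\alpha_1+y\alpha_2)=nx^2-mnxy+my^2$ is
$W$-invariant. Let $(\xi|\eta)=\kappa(\xi+\eta)-\kappa(\xi)-\kappa(\eta)$.
We have $\kappa(\beta_k)=n$ for $k$ odd and $\kappa(\beta_k)=m$ for $k$ even,
while $\kappa\leq0$ on the imaginary roots \cite[Prop.~5.2]{K}. So
$\kappa\leq m$ on $\Delta$.

We have $\beta_0+\beta_2=m\beta_1$ and $\beta_1+\beta_3=n\beta_2$, as well as
$(\beta_0|\beta_1)=(\beta_1|\beta_2)=mn$. These relations persist when all
indices are shifted by $2$. Set $u_k=\beta_k/\sqrt{\kappa(\beta_k)}$ and write
$\sqrt{mn}=2\cosh\theta$ with $\theta>0$. Then
\[
u_{k-1}+u_{k+1}=(2\cosh\theta)\,u_k,\qquad (u_k|u_k)=2,\qquad
(u_k|u_{k+1})=2\cosh\theta .
\]
It follows that $(u_i|u_j)=2\cosh((j-i)\theta)>0$. Therefore
\[
\kappa(a\beta_i+b\beta_j)\geq\kappa(\beta_i+\beta_j)>
\kappa(\beta_i)+\kappa(\beta_j),
\]
and the first inequality is strict unless $a=b=1$. If $i$ or $j$ is even, the
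last term exceeds $m$, so we do not get a root. If both are odd, then
\[
\kappa(\beta_i+\beta_j)=2n\bigl(1+\cosh((j-i)\theta)\bigr)\geq
2n(1+\cosh2\theta)=mn^2,
\]
with equality only for $j=i+2$. This proves that the conditions are necessary.
When they hold, $\beta_i+\beta_{i+2}=\beta_{i+1}$ and
$\langle\beta_{i+2},\beta_i^\vee\rangle=2\cosh2\theta=m-2$.
\end{proof}

The lemma also applies to the $\beta'_k$, since $\Delta=-\Delta$. By (C1), the
root groups which generate $\Gamma$ commute pairwise, with one possible
exception. If $n=1$ and $i\geq1$ is odd, then (C2) gives
\begin{equation}\label{heis}
[x_{\beta_i}(a),x_{\beta_{i+2}}(b)]=x_{\beta_{i+1}}(\pm m\,ab).
\end{equation}
The same holds in $\Gamma'$, with even indices $i$ instead of odd ones.

\sub{5.2 Proof of Theorem A.2}

\begin{ThA2}
If $n=1$ and $m\neq0$ in $K$, then $U$ is nonlinear.
\end{ThA2}

\begin{proof}
For $k\geq1$, set $z_k=x_{\beta_{2k-1}}(1)$. By Lemma \ref{sums} and
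\eqref{heis}, the elements $z_k$ and $z_l$ fail to commute exactly when
$|k-l|=1$. So the pairs $(z_k,z_{k+1})$ form an infinite ladder in
$U=\Gamma*\Gamma'$, and the Nonlinearity Criterion applies.
\end{proof}

\sub{5.3 Proof of Theorem A.3}%
The argument is that of \cite[\S5]{M}, which rests on Nagao's theorem \cite{N}.

\begin{ThA3}
Assume that $n\geq2$ or that $m=0$ in $K$. There is an embedding
$U\to\SL(2,K[t])$ such that, for all $k\geq1$ and $a\in K$,
\[
x_{\beta_k}(a)\mapsto\begin{pmatrix}1&at^k\\0&1\end{pmatrix}
\qquad\text{and}\qquad
x_{\beta'_k}(a)\mapsto\begin{pmatrix}1&0\\at^k&1\end{pmatrix}.
\]
\end{ThA3}

\begin{proof}
By Subsection 5.1, the groups $\Gamma$ and $\Gamma'$ are abelian. By Assertion
(i) of Tits' Theorem, each is the direct sum of its root groups. The formulas
therefore identify $\Gamma$ and $\Gamma'$ with the groups of upper and of lower
unitriangular matrices whose off-diagonal entry is in $tK[t]$. They define a
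homomorphism on $U=\Gamma*\Gamma'$.

Let $\Omega$ be the set of vectors $(f,g)\in K[t]^2$ with $\deg f>\deg g$, and
$\Omega'$ the set of those with $\deg g>\deg f$. A nontrivial element of
$\Gamma$ sends $\Omega'\cup\{(1,1)\}$ into $\Omega$. A nontrivial element of
$\Gamma'$ sends $\Omega\cup\{(1,1)\}$ into $\Omega'$. Hence every nontrivial
element of $\Gamma*\Gamma'$ moves the vector $(1,1)$.
\end{proof}

\noindent{\it Remark.} In this case $U$ is the free product of two $K$-vector
spaces of countably infinite dimension. By \cite[\S2.9]{M}, it is isomorphic to
the group of polynomial automorphisms of the plane over $K$ which fix the
origin and whose differential there is lower unitriangular.

\section{Nonlinearity of $B$ over an Infinite Field}

\sub{6.1 The weights of a root group}%
In this subsection the rank is two and $K$ is infinite. We have
$T\simeq(K^*)^2$ and $hx_\alpha(a)h^{-1}=x_\alpha(\alpha(h)a)$ for $h\in T$.
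Since $\det A\neq0$, the lattice $Q$ embeds in the lattice of characters of the
torus. So the characters $\beta_k$, $k\geq1$, are pairwise nonproportional.

Let $V$ be a finite-dimensional vector space over an algebraically closed field
$L$, and let $\rho:B\to\GL(V)$ be a homomorphism. The commutative group $T$
acts by conjugation on $\End\,V$, with finitely many generalized weights
$T\to L^*$. The linear span $E_k$ of $\rho(U_{\beta_k})$ is a commutative
$T$-stable subalgebra of $\End\,V$.

\begin{lemma}\label{weight}
If $\rho$ is injective on $U_{\beta_k}$, some generalized weight of $T$ on
$E_k$ has infinite order.
\end{lemma}

\begin{proof}
Assume otherwise. Let $e\geq1$ be a multiple of $(\dim V)!$ and of the orders
of these weights. As $K$ is infinite, there is $h_0\in T$ such that $h=h_0^e$
satisfies $\beta_k(h)\neq1$. The element $h$ acts unipotently on $E_k$. Let $J$
be the radical of $E_k$. The algebra $E_k/J$ is a product of at most $\dim V$
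copies of $L$, which $h_0$ permutes. So $h$ acts trivially on $E_k/J$.

Consider the endomorphism $\partial:u\mapsto[\rho(h),u]$ of the abelian group
$E_k^*$. Its image lies in $1+J$. On
$(1+J^i)/(1+J^{i+1})\simeq J^i/J^{i+1}$ it acts as $h-1$, which is nilpotent.
Hence $\partial^M$ is trivial for some $M$. But $\partial^M$ sends
$\rho(x_{\beta_k}(1))$ to $\rho\bigl(x_{\beta_k}((\beta_k(h)-1)^M)\bigr)\neq1$,
a contradiction.
\end{proof}

\begin{lemma}\label{notinj}
The homomorphism $\rho$ is not injective on $U$.
\end{lemma}

\begin{proof}
Otherwise each $E_k$ has a generalized weight $\chi_k$ of infinite order. The
kernel $T_k$ of $\beta_k$ acts trivially on $E_k$, so $\chi_k$ is trivial on
$T_k$. There are finitely many weights, hence $\chi_k=\chi_l$ for some
$k\neq l$.

Choose nonzero cocharacters killed by $\beta_k$ and by $\beta_l$ respectively.
They are linearly independent, so they span a sublattice of some finite index
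$c$ in the lattice of cocharacters. It follows that $T_kT_l$ contains all the
$c$-th powers in $T$. Thus $\chi_k^c=1$, a contradiction.
\end{proof}

\sub{6.2 Proof of Theorem B}%
In the cases (A.1) and (A.2), the group $B$ contains the nonlinear group $U$.
Consider the case (A.3). If $K$ is finite, $U$ has finite index in $B$, and an
induced representation shows that $B$ is linear over $K(t)$.

Let $K$ be infinite and assume that $B\subset\GL(d,R)$. The group
$U=\Gamma*\Gamma'$ has the trivial normal centralizers property. By Lemma
\ref{prime}, the homomorphism $B\to\GL(d,R/J)$ is injective on $U$ for some
prime ideal $J$. Embedding $R/J$ in an algebraically closed field, we
contradict Lemma \ref{notinj}. \qed

\section{A Nonlinear Finitely Generated Subgroup of $U$}

In this section $A$ is simply laced, that is, its off-diagonal entries are $0$
or $-1$. Since $A$ is indefinite, the rank is at least three. Let $\Lambda$ be
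the group generated by the elements $x_{\alpha_i}(1)$.

\sub{7.1 The root elements of $\Lambda$}%
The following fact is standard, compare \cite{AM}.

\begin{lemma}\label{gen}
The group $\Lambda$ contains $x_\alpha(1)$ for every positive real root
$\alpha$.
\end{lemma}

\begin{proof}
We argue by induction on the height, and we assume that $\alpha$ is not simple.
Write $\alpha=w\alpha_i$, with $\ell(w)$ minimal among all choices of $w$ and
$i$. Choose $j$ such that $\ell(ws_j)<\ell(w)$. We have $j\neq i$, because
$w\alpha_i>0$. Write $w=vu$, where $u\in\langle s_i,s_j\rangle$ and $v$ is the
shortest element of $w\langle s_i,s_j\rangle$. Then $\ell(v)<\ell(w)$, and the
roots $\beta=v\alpha_i$ and $\gamma=v\alpha_j$ are positive.

The root $u\alpha_i=v^{-1}\alpha$ is therefore a positive root of the subsystem
spanned by $\alpha_i$ and $\alpha_j$. It is not simple, by the minimality of
$\ell(w)$. So this subsystem is of type $A_2$, and $\alpha=\beta+\gamma$.
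By (C2), we have $[x_\beta(1),x_\gamma(1)]=x_\alpha(\pm1)$, and the induction
hypothesis applies to $\beta$ and $\gamma$.
\end{proof}

\sub{7.2 Proof of Theorem C}%
By Lemma \ref{gen}, the group $\Lambda$ meets every positive real root group
nontrivially. So it is nonlinear by the strong form of Theorem A.1.

The group $U$ embeds in the unipotent subgroup of the Mathieu--Rousseau
completion, which is a projective limit of nilpotent groups
\cite[\S8.5]{Ma18}. Thus $\Lambda$ is residually nilpotent. Being finitely
generated, it is residually finite. \qed

\end{document}
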